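# Jet veto in bottom-quark induced Higgs production: leading logarithms at every power

Claude

*Autonomous unpublished manuscript*

**Abstract.** We resum the leading logarithms of the power corrections to the $H+0$-jet cross section in bottom-quark annihilation. The coefficient of $\alpha_s^n\,(p_T^{\rm veto}/m_H)^{2k}\ln^{2n-1}(m_H/p_T^{\rm veto})$ is obtained in closed form for all $n,k\ge1$, with full colour dependence. The $b\bar b$ channel carries the leading-power Sudakov factor, while the $bg$ channel acquires an additional error function. The derivation is analytic and uses unitarity, the expansion by regions and standard QCD factorization.

## 1 Introduction

Higgs production off bottom quarks probes the bottom Yukawa coupling, and it can be the dominant production mode in extended Higgs sectors. In the five-flavor scheme it starts with $b\bar b\to H$, and its total cross section is known through N³LO [1].

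Harlander and Wiesemann [2] calculated the jet-vetoed cross section at NNLO, by subtracting the $H+\ge1$-jet rate from the total one. The NNLO result for $H+$jet production [3] provides the missing input for the same construction at N³LO.

For a veto scale well below the Higgs mass $m\equiv m_H$, the cross section has the expansion

$$
\sigma_{\rm veto}=\sum_{n,k,l}c_{nkl}\,a^n r^kL^l,\qquad a=\frac{\alpha_s}{2\pi},\quad r=\Big(\frac{p_T^{\rm veto}}{m}\Big)^2,\quad L=\ln\frac1r . \tag{1}
$$

The leading power, $k=0$, was resummed at NNLL in Refs. [4]. Recently it has been pushed to N³LL and matched to N³LO for gluon fusion [5].

The terms with $k\ge1$ enter these predictions only through fixed-order matching. At NLO they coincide with the power corrections to a cut on the Higgs transverse momentum, which have been studied analytically [6]. At the next two orders they are contained in numerical calculations. To our knowledge they have not been resummed for a jet veto in any process. In this paper we determine the leading coefficient $c_{n,k,2n-1}$ for every $n\ge1$ and $k\ge1$, see Eq. (20).

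Leading logarithms at next-to-leading power have been resummed for thrust and for threshold production [7], and for the energy-energy correlator in $\mathcal N=4$ Yang–Mills theory [8]. The difficulty for a jet veto is visible already at NLO [6]. The logarithm at order $r$ comes from terms suppressed by *two* powers of the soft momentum, so next-to-soft theorems do not suffice. We therefore derive a property of the $Hb\bar bg$ amplitude that holds at all powers at once.

Several ideas are taken from earlier work:

- Two-particle unitarity fixes leading logarithms [9].
- Pole cancellation between momentum regions constrains power corrections [10, 11].
- Soft quarks generate double logarithms proportional to $C_A-C_F$ [11].
- A bound like the one in Section 2.3 is known for the three-point form factor of planar $\mathcal N=4$ theory [12].

Section 2 describes the calculation, Section 3 contains the results, and Section 4 concludes. A series identity is derived in Appendix A.

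## 2 Calculation of the power corrections

### 2.1 Setup

The bottom quark is massless except in the Yukawa coupling $y_b$. Jets are defined by an algorithm of the generalized $k_T$ family with fixed radius and no rapidity cut.

Let $Y$ be the Higgs rapidity, and let $p_T$ and $y$ refer to the hardest jet. We define

$$
\alpha=\frac{p_T}{m}e^{y-Y},\qquad \beta=\frac{p_T}{m}e^{Y-y}. \tag{2}
$$

In jet distributions, $r=\alpha\beta$ and $L$ are evaluated with $p_T$ in place of $p_T^{\rm veto}$. The *degree* of a term is its total power of large logarithms.

The amplitude for $H\to b(p_1)\bar b(p_2)g(p_3)$ has two gauge-invariant, chirality-flipping structures in $4-2\epsilon$ dimensions. With $e$ the gluon polarization and $t^c$ its colour matrix,

$$
\begin{aligned}
\mathcal M&=y_bg_st^c\,(G_+T_++G_-T_-),\qquad
T_+=\frac{m^2}{s_{13}s_{23}}\,\bar u\!\not\!e\!\not\!p_3v,\\
T_-&=2\Big(\frac{p_1\cdot e}{s_{13}}-\frac{p_2\cdot e}{s_{23}}\Big)\bar uv-\frac{s_{12}}{s_{13}s_{23}}\,\bar u\!\not\!e\!\not\!p_3v .
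\end{aligned}\tag{3}
$$

The renormalized functions $G_h$, $h=\pm$, equal 1 at tree level. In four dimensions $T_+$ and $T_-$ describe equal and opposite quark and gluon helicities. Their moduli are proportional to $m^2/\sqrt{s_{13}s_{23}}$ and $s_{12}/\sqrt{s_{13}s_{23}}$. A superscript $(n)$ denotes the coefficient of $a^n$.

Besides unitarity, we use four standard properties of perturbative QCD.

**(A) Infrared factorization** [13]. The remainder $\mathcal G_h=Z^{-1}G_h$ is finite, with $Z$ independent of $h$. The function $(\ln Z)^{(n)}$ is linear in the $\ln(-s_{ij}/\mu^2)$. Its constant term is $O(\epsilon^{-n-1})$, and the coefficients of the logarithms are $O(\epsilon^{-n})$. Up to a constant single pole, the one-loop poles are those of

$$
\frac1{\epsilon^2}\sum_{i<j}\mathbf T_i\cdot\mathbf T_j\Big(\frac{-s_{ij}}{\mu^2}\Big)^{-\epsilon},\qquad
\mathbf T_1\cdot\mathbf T_2=\frac{C_A}2-C_F,\quad \mathbf T_{1,2}\cdot\mathbf T_3=-\frac{C_A}2 . \tag{4}
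$$

**(B) Collinear factorization** [14]. Let $s_{13}\to0$ at fixed $S=s_{12}+s_{23}$ and $z=s_{23}/S$. The leading power of $G_h$ is the two-parton form factor $C(S)$ times a normalized splitting amplitude. The $j$-loop term of the bare splitting amplitude scales as $(-s_{13})^{-j\epsilon}$.

**(C) Expansion by regions** [15]. In the same limit each loop is hard or collinear. Thus $G_h^{(n)}$ is a polynomial of degree at most $n$ in $X=(-s_{13}/\mu^2)^{-\epsilon}$, with coefficients that are power series in $s_{13}/S$.

If the gluon is soft, set $(s_{\rm h},s')=(s_{12},s_{23})$. If the quark is soft, set $(s_{\rm h},s')=(s_{23},s_{12})$. Define

$$
\lambda=s_{13}/s_{\rm h},\qquad\lambda'=s'/s_{\rm h},\qquad X'=(-s'/\mu^2)^{-\epsilon}.
$$

Each loop is now hard, collinear to one of the two energetic partons, or soft. At $\mu^2=-s_{\rm h}$ it contributes a factor $1$, $X$, $X'$ or $XX'$, respectively. Thus $G_h^{(n)}$ has degree at most $n$ in each of $X$ and $X'$, with coefficients that are power series in $\lambda$ and $\lambda'$.

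These series contain no negative powers. For $s_{13}\to0$ or $s_{23}\to0$, the $T_h$ already have the maximal collinear singularity. For $s_{12}\to0$ there is no single-parton pole, and the $T_h$ scale as angular-momentum conservation requires.

**(D) Unresolved radiation.** At each power, a jet distribution has degree at most $2n$ at $n$ orders beyond its lowest order. Radiation far below the transverse momentum of the observed jet factorizes from the $H+1$-parton amplitude, as in the exclusive one-jet cross section [16].

These properties are used at the usual level of rigor of the field. In particular, the all-order list of soft regions in the second paper of Ref. [15] is a proposition supported by examples, not a mathematical theorem.

### 2.2 Reduction to the one-parton amplitude

Let $\Sigma(p_0)$ denote ${\rm d}\sigma/({\rm d}Y\,{\rm d}y\,{\rm d}\ln p_T^2)$ with the additional condition that all other jets have transverse momentum below $p_0=\delta\,p_T$. We need $\Sigma\equiv\Sigma(p_T)$. Consider its order $a^{n+1}$, expanded for $\alpha,\beta\to0$ at fixed $\delta$. By (D), its degree is at most $2n$.

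The derivative $\partial\Sigma(p_0)/\partial\ln p_0$ is the distribution of a second jet. It starts at order $a^2$, so at fixed rapidity of that jet its degree is at most $2(n-1)$. Integration over this rapidity adds at most one logarithm. The derivative therefore has degree at most $2n-1$, and **the terms of degree $2n$ do not depend on $\delta$**.

We may consequently evaluate them at small $\delta$. This does not interfere with the expansion in $\alpha$ and $\beta$. For an additional emission, the product of light-cone components is at most $\delta^2$ times that of the jet. The emission is thus soft or collinear to a beam for any $\alpha$ and $\beta$.

By (D), each partonic channel then gives

$$
\Sigma(p_0)=\sum_h\Sigma_h^{\rm tree}\,|\mathcal G_h(\mu)|^2\otimes U(p_0,\mu)+O(\delta),\qquad U=1+O(a), \tag{5}
$$

with exact dependence on $\alpha$ and $\beta$.

Choose $\mu=\mu_F=p_T$. The factor $U$ involves only transverse scales of order $p_T$, so its large logarithms come from rapidity integrals, at most one per order. We need only the weaker statement that $U^{(j)}$ has degree below $2j$. This also allows for coherence-violating terms, in which Glauber phases replace logarithms.

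All terms of degree $2n$ therefore come from $|\mathcal G_h(p_T)|^2$. Only $b\bar b\to Hg$, $gb\to Hb$ and the charge-conjugate channel contribute.

The reduction is specific to a veto. It does not apply to a cut on the Higgs transverse momentum, which two hard jets can satisfy by recoiling against each other.

### 2.3 The collinear limit

Let $N_h$ be the leading power of $G_h$ for $s_{13}\to0$, and define

$$
W_h=\frac{G_h}{N_h}=\sum_{j\ge0}X^j\,W_{j,h}. \tag{6}
$$

The factor $Z$ depends only on the logarithms of $s_{13}$, $zS$ and $(1-z)S$. It has no power corrections, so it also makes $N_h$ finite. Hence $W_h$ is finite. We show that

$$
W^{(n)}_{j,h}=O(\epsilon^{1-n})\qquad\text{for all }n\ge1\text{ and all }j,\text{ at every power of }s_{13}/S. \tag{7}
$$

In particular, $W_h^{(n)}$ contains at most $n-1$ powers of $\ln(-s_{13})$.

**The cut.** Continue to $s_{13}>0$ with $s_{12},s_{23},m^2<0$. This is the physical region for $H^*b\to bg$, and $z$ is linear in the cosine of the scattering angle.

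Write $G_h=\sum_jX^jG_{j,h}$. The discontinuity of $X$ is $2i\sin(\pi\epsilon)(s_{13}/\mu^2)^{-\epsilon}$. On the other side of the unitarity relation, consider a cut through $q$ partons which joins an $\ell$-loop scattering amplitude to $X^jG_j$. Its non-integer scaling is $s_{13}^{-(q-1+\ell+j)\epsilon}$. The power $s_{13}^{-\epsilon}$ requires $q=2$ and $\ell=j=0$. To all orders, therefore,

$$
G_{1,h}(z)=\frac{a_0}{\sin\pi\epsilon}\sum_{h'}\int_0^1{\rm d}z'\,K_{hh'}(z,z')\,G_{0,h'}(z'). \tag{8}
$$

Here $a_0=a\,[1+\sum_{j\ge1}a^j\,O(\epsilon^{-j})]$ is the bare coupling. The kernel $K_{hh'}$ is obtained by sewing the tree amplitude for $bg\to bg$ to $T_{h'}$, integrating over the transverse angles, and projecting on $T_h$. The value of $S=m^2-s_{13}$ is constant in this integral.

**Convergence.** The only non-integrable singularity of the $bg\to bg$ amplitude is forward gluon exchange. It is spin independent and gives $K_{hh'}\propto\delta_{hh'}|z-z'|^{-1-2\epsilon}$ near $z'=z$. Backward quark exchange is integrable.

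By (C), at each order in $\epsilon$ and $s_{13}/S$, the amplitude under the integral grows at most like $z'^{-1/2}$ times logarithms for $z'\to0$. It grows at most logarithmically for $z'\to1$. The endpoints produce no poles.

**Dependence on $s_{13}/S$.** Rescale $p_2\to\zeta p_2$ at fixed $p_1$ and $p_3$. This changes $S$ but leaves all angles and the $bg\to bg$ amplitude unchanged. From Eq. (3),

$$
T_-\to\zeta^{1/2}\,T_-,\qquad T_+\to\zeta^{-1/2}\,\frac{\zeta S+s_{13}}{S+s_{13}}\,T_+ . \tag{9}
$$

Both factors are independent of the angles. The diagonal entries $K_{hh}$ are therefore independent of $s_{13}/S$.

The off-diagonal entries depend on it through $(m^2/S)^{\pm1}$. They have no forward singularity, and they vanish at $\epsilon=0$ because tree-level $bg$ scattering conserves both helicities. It follows that

$$
\kappa_h(z)\equiv\sum_{h'}\int_0^1{\rm d}z'\,\Big[K_{hh'}-K_{hh'}\big|_{s_{13}/S=0}\Big]=O(\epsilon). \tag{10}
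$$

**Induction.** By (B), the $X^0$ term of $N_h$ is $C(S)$. Its $X^1$ term $N_{1,h}$ is the leading power of Eq. (8). We thus have

$$
G_{0,h}=C\,W_{0,h},\qquad G_{1,h}=C\,W_{1,h}+N_{1,h}W_{0,h}.
$$

Inserting these relations in Eq. (8) gives

$$
W_{1,h}(z)=\frac{a_0}{\sin\pi\epsilon}\Big\{\sum_{h'}\int_0^1{\rm d}z'\,K_{hh'}\big[W_{0,h'}(z')-W_{0,h}(z)\big]+\kappa_h(z)\,W_{0,h}(z)\Big\}. \tag{11}
$$

The subtraction removes the forward singularity, so the integral creates no pole.

Assume Eq. (7) at all orders below $n$. At order $a^0$ the curly bracket equals $\kappa_h=O(\epsilon)$. At order $a^l$, with $1\le l<n$, it is $O(\epsilon^{1-l})$. Including the prefactor, we find $W_{1,h}^{(n)}=O(\epsilon^{1-n})$. For $n=1$ no induction hypothesis is needed.

Now write

$$
W_h^{(n)}=\sum_{i=0}^nd_i\,\xi^i,\qquad \xi=\frac{X-1}{\epsilon}=-\ln\frac{-s_{13}}{\mu^2}+O(\epsilon). \tag{12}
$$

Since $W_h^{(n)}$ is finite for all $\xi$, each $d_i$ is finite. The coefficient of $X$ in Eq. (12) is

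$$
(-1)^{n-1}\,n\,d_n\,\epsilon^{-n}+O(\epsilon^{1-n}).
$$

Comparison with the bound on $W_{1,h}^{(n)}$ shows that $d_n=O(\epsilon)$. Every coefficient of a power of $X$ in Eq. (12) is then $O(\epsilon^{1-n})$, which establishes Eq. (7).

### 2.4 The soft limits

Consider either soft limit at $\mu^2=-s_{\rm h}$, and let $\xi'=(X'-1)/\epsilon$. By (C),

$$
(\ln G_h)^{(n)}=\sum_{i,j=0}^ne_{ij}\,\xi^i\xi'^j, \tag{13}
$$

where the $e_{ij}$ are power series in $\lambda$ and $\lambda'$.

By (A), the poles of Eq. (13) are linear in $\ln\lambda=-\epsilon^{-1}\ln(1+\epsilon\xi)$ and in $\ln\lambda'$. This has three consequences:

- The $e_{ij}$ with $i,j\ge1$ are finite.
- For $i\ge1$, the coefficients $e_{i0}$ and $e_{0i}$ are $O(\epsilon^{i-n-1})$.
- The terms of $(\ln\mathcal G_h)^{(n)}$ that contain only one of the two logarithms have degree at most $n+1$.

**Two or more loops.** For $n\ge2$, the only possible term of degree $2n$ in $(\ln\mathcal G_h)^{(n)}$ is $e_{nn}\ln^n\lambda\,\ln^n\lambda'$. The coefficient of $X^0X'^n$ in Eq. (13) is

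$$
(-1)^ne_{nn}\,\epsilon^{-2n}+O(\epsilon^{1-2n}). \tag{14}
$$

We can calculate the same coefficient from

$$
\ln G_h\big|_{X=0}=\ln C(S)+\ln W_{0,h}.
$$

The first term does not involve $X'$, because $S=s_{\rm h}(1+\lambda')$. By Eq. (7), the second term is $O(\epsilon^{1-n})$ at order $a^n$ and fixed $\lambda'$. It is a polynomial of degree at most $n$ in $\xi'$, so its $X'^n$ coefficient is $O(\epsilon^{1-2n})$.

Comparison with Eq. (14) gives $e_{nn}=0$ at $\epsilon=0$, at every power of $\lambda$ and $\lambda'$. Thus $\ln\mathcal G_h$ has no leading double logarithms beyond one loop.

**One loop.** The same argument shows that $X^0X'$ has no double pole. The double-pole coefficients of $1$, $X$ and $XX'$ are then fixed by the terms $1/\epsilon^2$, $\ln\lambda/\epsilon$ and $\ln\lambda'/\epsilon$ in Eq. (4). They have no power corrections:

$$
G_h^{(1)}=-\frac1{\epsilon^2}\times
\begin{cases}
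C_F+\frac12C_A\,XX' &\text{(soft gluon)},\\[2pt]
C_F+(C_A-C_F)X+\big(C_F-\frac12C_A\big)XX'&\text{(soft quark)}.
\end{cases}\tag{15}
$$

The omitted terms have coefficients $O(1/\epsilon)$ and give at most single logarithms.

For general $\mu$, the three terms are associated with the scales $s_{\rm h}$, $s_{13}$ and $s_{13}s'/s_{\rm h}$. The last of these equals $p_T^2$ in production kinematics. Higher-order terms in the evolution to $\mu=p_T$ have lower degree, as do the phases from analytic continuation. We conclude that, at every power and for both helicities,

$$
|\mathcal G_h(p_T)|^2\simeq e^{-C_FaL^2}\times
\begin{cases}
1&(b\bar b\to Hg),\\[2pt]
\exp\!\big[-(C_A-C_F)\,a\ln^2(|s_{13}|/p_T^2)\big]&(gb\to Hb).
\end{cases}\tag{16}
$$

Here and below, $\simeq$ denotes equality of the leading logarithms at each order in $a$ and at each power.

### 2.5 Integration over the jet momentum

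Define

$$
A=\sqrt{1+r}+\alpha,\qquad B=\sqrt{1+r}+\beta,\qquad\rho=\frac1{AB},\qquad\chi=\frac\alpha A .
$$

Let $x_{1,2}=m\,e^{\pm Y}/\sqrt s$ and $F_i(x)=xf_i(x)$. The incoming partons have momentum fractions $x_1A$ and $x_2B$. The invariants are $\hat s=m^2AB$, $\hat t=-m^2A\beta$ and $\hat u=-m^2B\alpha$.

Relative to the averaged Born term, the averaged squared amplitudes from Eq. (3) are

$$
8\pi\alpha_sC_F\,\frac{m^4+\hat s^2}{m^2\,\hat t\hat u}\quad(b\bar b),\qquad
8\pi\alpha_sT_R\,\frac{m^4+\hat u^2}{m^2\,\hat s\,(-\hat t)}\quad(gb),\qquad T_R=\tfrac12 .
$$

In the second case $s_{13}=\hat t$, so that $|s_{13}|/p_T^2=A/\alpha$. With $\sigma_0=\pi y_b^2/(6m^2)$, Eqs. (5) and (16) give

$$
\begin{aligned}
\Sigma\simeq\sigma_0\,a\,e^{-C_FaL^2}\Big[&C_F\,\rho(1+\rho^2)\,F_b(x_1A)F_{\bar b}(x_2B)\\
&+T_R\,\rho\chi(\rho^2+\chi^2)\,e^{-(C_A-C_F)a\ln^2\alpha}\,F_g(x_1A)F_b(x_2B)\Big]+\dots
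\end{aligned}\tag{17}
$$

The dots denote the other assignments of $b$, $\bar b$ and $g$ to the two beams.

At order $a^{n+1}$, the complete $\Sigma$ is a series of terms $\alpha^i\beta^jP_{ij}(\ln\alpha,\ln\beta)$ with $\deg P_{ij}\le2n$. Fix a small constant $c$ and split the rapidity integral as follows.

- For $\alpha,\beta<c$ and $i\ne j$, the integrand is an exponential in $y$ times a polynomial. Integration does not raise the degree.
- For $\alpha>c$ or $\beta>c$, the rapidity range stays bounded as $r\to0$. By (D), these regions also give degree at most $2n$.
- For $\alpha,\beta<c$ and $i=j$, the integral over $\ln(1/\alpha)$ covers a range of length $L+O(1)$ and raises the degree to $2n+1$.

Only the diagonal terms $(\alpha\beta)^k$ therefore contribute leading logarithms. In the $b\bar b$ channel their integral supplies a factor $L$. In the $gb$ channel it supplies $L\,E(\omega)$, where

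$$
E(\omega)=\int_0^1{\rm d}t\,e^{-\omega t^2}=\frac{\sqrt\pi\,{\rm erf}\sqrt\omega}{2\sqrt\omega},\qquad\omega=(C_A-C_F)\,aL^2 . \tag{18}
$$

Finally, $\sigma_{\rm veto}$ is the total cross section minus the integral of the spectrum above the veto scale, and the total cross section is independent of $r$. A term $r^kL^l$ with $k\ge1$ in ${\rm d}\sigma/{\rm d}\ln p_T^2$ thus contributes $r^kL^l/k$ to $\sigma_{\rm veto}$, up to lower logarithms.

## 3 Results

### 3.1 Preliminary remarks

With $\tau=m^2/s$, we define the luminosities

$$
\begin{aligned}
\mathcal L_{b\bar b}(\tau)&=\int{\rm d}Y\,F_b(x_1)F_{\bar b}(x_2)+(1\leftrightarrow2),\\
\mathcal L_{bg}(\tau)&=\int{\rm d}Y\,F_g(x_1)\big[F_b+F_{\bar b}\big](x_2)+(1\leftrightarrow2).
\end{aligned}\tag{19}
$$

We take them to be smooth and write $D=\tau\,{\rm d}/{\rm d}\tau$. Integrating Eq. (17) over $Y$ at fixed $y-Y$ produces $\mathcal L(\tau AB)=(AB)^D\mathcal L(\tau)$. The diagonal terms of the resulting expressions are evaluated in Appendix A.

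The scale choices in $\alpha_s$, $y_b$ and the parton densities affect only lower logarithms, as do the jet radius and the algorithm. By chiral symmetry, the results also hold for a pseudo-scalar Higgs boson.

### 3.2 The $H+0$-jet cross section

Our main result is

$$
\boxed{\;\sigma_{\rm veto}\simeq\sigma_0\,e^{-C_FaL^2}\bigg\{\mathcal L_{b\bar b}+aL\sum_{k\ge1}\frac{r^k}{k}\Big[C_F\,w_k\,\mathcal L_{b\bar b}+T_R\,E(\omega)\,v_k\,\mathcal L_{bg}\Big]\bigg\}\;}\tag{20}
$$

with the differential operators

$$
\begin{aligned}
w_k&=\binom{D-1}{k}\binom{D-1+k}{k}+\binom{D-3}{k}\binom{D-3+k}{k},\\
v_k&=\binom{D-3}{k}\binom{D-4+k}{k-1}+\binom{D-1}{k}\binom{D-4+k}{k-3}.
\end{aligned}\tag{21}
$$

Binomials with a negative lower entry vanish. Equation (20) gives all terms $a^nr^kL^{2n-1}$ with $k\ge1$, together with the known terms $a^nL^{2n}$ at $k=0$. The first operators are

$$
\begin{aligned}
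w_1&=2D^2-6D+6,& v_1&=D-3,\\
w_2&=\tfrac12(D-1)(D-2)(D^2-3D+6),\qquad& v_2&=\tfrac12(D-2)(D-3)(D-4).
\end{aligned}
$$

At fixed order, the coefficient in Eq. (1) is

$$
c_{n,k,2n-1}=\frac{(-1)^{n-1}\sigma_0}{k}\Big[\frac{C_F^n}{(n-1)!}\,w_k\mathcal L_{b\bar b}+T_R\,\gamma_n\,v_k\mathcal L_{bg}\Big], \tag{22}
$$

where

$$
\gamma_n=\frac1{(n-1)!}\int_0^1{\rm d}t\,\big[C_F+(C_A-C_F)t^2\big]^{n-1}.
$$

| Order | $\gamma_n$ |
|---|---|
| NLO | $1$ |
| NNLO | $(C_A+2C_F)/3$ |
| N³LO | $(3C_A^2+4C_AC_F+8C_F^2)/30$ |
| N⁴LO | $(5C_A^3+6C_A^2C_F+8C_AC_F^2+16C_F^3)/210$ |

The NNLO entry gives the leading logarithms of the power corrections contained in the calculation of Ref. [2]. The terms with $n\ge4$ lie beyond N³LO+N³LL accuracy.

### 3.3 Jet distributions

Equation (17) resums the double logarithms in the transverse momentum and rapidity distribution of the hardest jet. In the $gb$ channel the Sudakov exponent depends on the jet rapidity. It changes from $-C_FaL^2$ along the incoming gluon to $-C_AaL^2$ along the incoming quark.

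The transverse momentum spectrum is

$$
\frac{{\rm d}\sigma}{{\rm d}\ln p_T^2}\simeq\sigma_0\,aL\,e^{-C_FaL^2}\sum_{k\ge0}r^k\Big[C_F\,w_k\,\mathcal L_{b\bar b}+T_R\,E(\omega)\,v_k\,\mathcal L_{bg}\Big], \tag{23}
$$

with $w_0=2$ and $v_0=0$.

The Higgs rapidity can also be kept fixed. With $D_i=x_i\partial/\partial x_i$, the coefficient of $\alpha\beta$ in Eq. (17) leads to the replacements

$$
w_1\to2D_1D_2-3(D_1+D_2)+6,\qquad v_1\to D_2-3 . \tag{24}
$$

These operators act on $F_b(x_1)F_{\bar b}(x_2)$ and $F_g(x_1)F_b(x_2)$, respectively.

### 3.4 Checks and matching

**Leading power.** The $k=0$ term of Eq. (23) is the derivative of $\sigma_0\,e^{-C_FaL^2}\mathcal L_{b\bar b}$ with respect to $\ln p_T^2$, as required by Refs. [4].

**One loop.** The known $Hb\bar bg$ amplitude [17] was not used above. It consists of a rational term and the tree amplitude multiplied by logarithms and by box functions

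$$
{\rm Li}_2(1-y_{13})+{\rm Li}_2(1-y_{23})+\ln y_{13}\ln y_{23}-\frac{\pi^2}6,\qquad y_{ij}=\frac{s_{ij}}{m^2},
$$

and their permutations. The coefficient of $\ln y_{13}$ in this function is $\ln[y_{23}/(1-y_{13})]=\ln z$. It has no power corrections at fixed $z$, which confirms Eq. (7) for $n=1$. The soft limits of the amplitude reproduce both exponents in Eq. (16).

**NLO at all powers.** For $\mathcal L_{b\bar b}\propto\tau^{-N}$ the rapidity integral can be done exactly. Since $AB=1+2r+2\sqrt{r(1+r)}\cosh(y-Y)$, Heine's integral for the Legendre function $Q_\nu$ gives

$$
\int{\rm d}y\,(AB)^{-\nu-1}=2Q_\nu(1+2r)=L\,P_\nu(1+2r)+\text{terms analytic in }r .
$$

The coefficient of $L$ in the $b\bar b$ spectrum is therefore proportional to $P_N+P_{N+2}$. Using $P_\nu=P_{-\nu-1}$, this equals $\sum_kr^kw_k$ at $D=-N$.

**Matching.** The multiplicative scheme of Ref. [5] dresses the fixed-order remainder with the leading-power Sudakov factor. Equation (20) shows that, for the present process, this scheme gives the correct leading logarithms of the $b\bar b$ channel at all powers.

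In the $bg$ channel it replaces $E$ by a Taylor polynomial. When matching to N³LO, the missing leading logarithms are restored by adding

$$
\sigma_0\,T_R\,aL\,e^{-C_FaL^2}\Big[E(\omega)-1+\frac\omega3-\frac{\omega^2}{10}\Big]\sum_{k\ge1}\frac{r^k}k\,v_k\,\mathcal L_{bg}. \tag{25}
$$

**Size of the effect.** Take $m=125$ GeV, $p_T^{\rm veto}=20$ GeV and $\alpha_s=0.15$. Equation (20) then multiplies the NLO logarithm by about $0.65$ in the $b\bar b$ channel and $0.55$ in the $bg$ channel. The bracket in Eq. (25) is about $-0.003$, so the leading logarithms missed by multiplicative N³LO matching are small at this point. Since $L\approx3.7$, lower logarithms need not be negligible, and these numbers are not a phenomenological prediction.

## 4 Conclusions

The leading logarithms of the jet-vetoed cross section in bottom-quark annihilation have been obtained to all orders in $\alpha_s$ and at every power of $p_T^{\rm veto}/m_H$. We have also given the corresponding distributions of the hardest jet.

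The veto reduces the problem to the $Hb\bar bg$ amplitude. Its double logarithms exponentiate at all powers, because its two-particle cut is diagonal in helicity and, after normalization, independent of the hard scale.

The result complements fixed-order and leading-power resummed predictions and can be matched to them. We have not determined the lower logarithms of the power corrections, which involve two resolved jets. Jet-rapidity cuts, bottom-mass effects and the $b$-jet veto of Ref. [2] are not covered.

## A Diagonal terms

Let $\langle\cdots\rangle$ retain the terms with equal powers of $\alpha$ and $\beta$, and let $M=\sqrt{1+r}$. For an integer $c\ge0$,

$$
\chi^c(AB)^\nu=\alpha^c(M+\alpha)^{\nu-c}(M+\beta)^\nu .
$$

The binomial theorem gives

$$
\begin{aligned}
\big\langle\chi^c(AB)^\nu\big\rangle
&=\sum_{l\ge c}\binom{\nu-c}{l-c}\binom\nu l\,r^l(1+r)^{\nu-l}\\
&=\binom\nu c\,r^c(1+r)^{\nu-c}\;{}_2F_1\Big(c-\nu,\,c-\nu;\,c+1;\,\frac r{1+r}\Big)\\
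&=\binom\nu c\,r^c\;{}_2F_1(c-\nu,\,1+\nu;\,c+1;\,-r)\\
&=\sum_{k\ge c}\binom\nu k\binom{\nu+k-c}{k-c}\,r^k .
\end{aligned}\tag{26}
$$

The third line follows from Pfaff's transformation. Each coefficient is a polynomial in $\nu$, so $\nu$ may be replaced by a differential operator.

The weight $\rho+\rho^3$ in Eq. (17) corresponds to $(c,\nu)=(0,D-1)$ and $(0,D-3)$. The weight $\rho^3\chi+\rho\chi^3$ corresponds to $(1,D-3)$ and $(3,D-1)$. This yields Eq. (21).
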